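# Viterbo restriction is a projection: a short proof of the Abouzaid–Seidel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abouzaid and Seidel constructed an $A_\infty$-structure on wrapped Floer cochains and lifted Viterbo's transfer map to an $A_\infty$-functor. We reprove their theorem using only ordinary holomorphic polygons. One application of Stokes' theorem shows that the chords outside the subdomain span an $A_\infty$-ideal, and the functor is induced by the quotient map. Popsicles, rescaling, cascades and higher correction terms are not needed.

## 1. Introduction

### Statement

Let $(M,\theta)$ be a Liouville domain of dimension at least 2, with Liouville field $Z$ and completion $\hat M$. Fix a field $\mathbb K$.

A *brane* is a compact Lagrangian $L\subset M$ meeting $\partial M$ transversally in $\partial L$, such that $\theta|L$ is exact and vanishes to infinite order along $\partial L$. It carries a Pin structure and a grading, relative to a fixed trivialization of $(\Lambda^{top}_{\mathbb C}TM)^{\otimes2}$. Without these two structures, everything below holds ungraded in characteristic 2. We use the same letter for the conical extension of $L$ to $\hat M$.

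Let $M^{in}\subset \operatorname{int}M$ be a Liouville subdomain. Put $Y=\partial M^{in}$, $M^{out}=M\setminus\operatorname{int}M^{in}$ and $L^{in}=L\cap M^{in}$. The hypothesis of [AS, §4.1] is:

$(\ast)$ $L$ is transverse to $Y$, and $\theta|L=dh$, where $h$ vanishes on a neighbourhood of the boundary in $L\cap M^{out}$.

**Theorem.** *Let $\mathbf L$ be an at most countable collection of branes in $M$.*

1. *There is a strictly unital $A_\infty$-category $\mathcal W(\mathbf L)$ with objects $\mathbf L$, whose cohomology category is wrapped Floer cohomology $HW$ with its usual product.*
2. *Suppose every member of $\mathbf L$ satisfies $(\ast)$. Then $\mathcal W(\mathbf L)$ and $\mathcal W(\mathbf L^{in})$ can be constructed so that there is a strict $A_\infty$-functor $\Pi:\mathcal W(\mathbf L)\to\mathcal W(\mathbf L^{in})$, $L\mapsto L^{in}$, inducing Viterbo's transfer map. Here strict means $\Pi^d=0$ for $d\ge2$.*
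3. *For any auxiliary choices allowed in [AS], these constructions can be made quasi-isomorphic to the telescope categories $\mathcal W^{AS}$ defined there, by functors inducing the identity on $HW$. In particular, under $(\ast)$ the transfer map is induced by an $A_\infty$-functor $\mathcal W^{AS}(\mathbf L)\to\mathcal W^{AS}(\mathbf L^{in})$.*

For a single brane, part 3 gives the $A_\infty$-homomorphism $CW^*(L)\to CW^*(L^{in})$ whose existence is the main theorem of [AS]. For a collection it gives the functor of [AS, §5.1].

### Previous work

Viterbo [Vi] defined the transfer map as a projection, after making the actions of inner chords smaller than those of outer chords. Cohomology-level treatments of the Lagrangian case appear in [Ri, AM, Br].

Abouzaid and Seidel note that no single rescaling seems to separate the actions for all operations at once. They therefore count *cascades*, which are trees of curves with varying rescaling parameters. The curves themselves are *popsicles*, the decorated discs that define their $A_\infty$-structure.

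Two other general constructions are known.

- Ganatra–Pardon–Shende [GPS2], following a proposal of Sylvan, use Liouville sectors. This needs a Weinstein or stop-removal hypothesis, but applies to all Lagrangians. See also [Sy, HS].
- Gao [Ga] uses quilts and immersed Floer theory.

On surfaces, restriction functors given by quotient maps appear in work of Lee [Le] and Auroux–Smith [AuS]. Abouzaid–Groman–Varolgunes [AGV] obtain strict restriction functors for a different theory, on closed manifolds, by operadic Kan extension.

### What is new

The main point is that the actions need not be separated. Apply Stokes' theorem only to the part of a polygon outside $M^{in}$. If the output is inside, the energy of that part is at most minus the sum of the actions of the outer inputs. Inner actions do not appear, and neither does the number of inputs. So positivity of the outer actions makes the projection commute with every $\mu^d$, in every dimension.

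Our choice of Floer data also removes two restrictions of [AS]. We need no stabilization in dimension two, and no uniform collar size for infinite collections.

Several ingredients are borrowed, and are proved here in the form we need.

- Lemma 1 is a variant of the integrated maximum principle [AS, Lemma 7.2]. Other variants are in [Ri, §19] and [CO, §2.3]. The use of a cut-off Liouville form is in the spirit of [MR].
- Defining wrapped categories by localization is an unpublished idea of Abouzaid and Seidel, developed in [GPS1, §3]. Lemma 7 follows that argument.
- The comparison in §6 uses ideas from [Se, (10a)], [ASm, Appendix] and [Sy, §2.2].

We quote only the standard theory of polygons with exact boundary conditions (§3) and standard $A_\infty$-algebra (§§5–6). Parts 1 and 2 use no result of [AS]. Part 3 uses the definition of $\mathcal W^{AS}$, which occurs in its statement.

## 2. The no-escape lemma

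Our convention is $\omega(\cdot,X_G)=dG$ with $\omega=d\theta$, so that $\theta(X_G)=ZG$. Near a hypersurface $\Sigma$ transverse to $Z$, define $r_\Sigma$ by $r_\Sigma|\Sigma=1$ and $Zr_\Sigma=r_\Sigma$. Write $r=r_{\partial M}$. A compatible almost complex structure $J$ is *of contact type along $\Sigma$* if $\theta\circ J=\kappa\,dr_\Sigma$ at the points of $\Sigma$, for some constant $\kappa>0$.

A *Hamiltonian* for $(L,L')$ is a family of functions $G_t$ on $\hat M$, $t\in[0,1]$, such that:

- for large $r$, $G_t$ equals $wr$ plus a function of $t$, for some *slope* $w>0$;
- its chords from $L$ to $L'$ are nondegenerate, hence finite in number.

Given primitives $h,h'$ of $\theta$ on $L,L'$, the action of a chord is
$$\mathcal A(x)=\int_0^1(G_t-ZG_t)(x(t))\,dt+h'(x(1))-h(x(0)).\tag{1}$$

Let $S$ be a disc with one negative boundary puncture (the output) and $d\ge0$ positive ones (the inputs). It has strip-like ends with coordinates $(s,t)$, and its boundary components are labelled by branes. A *Floer datum* consists of a one-form $K\in\Omega^1(S,C^\infty(\hat M))$ vanishing on $T\partial S$, and compatible almost complex structures $J_z$, $z\in S$. Far out on each end, $K=G_t\,dt$ for a Hamiltonian $G$, and $J$ depends only on $t$.

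Write $Du=du-X_K$. A *solution* is a map $u:S\to\hat M$ with $(Du)^{0,1}=0$ that has boundary on the branes and converges to chords at the ends.

We use the following observation repeatedly.

**(T)** *Let $V\subset\hat M$ be an open set whose boundary is a hypersurface to which $X_K$ is tangent. If $Du=0$ on $u^{-1}(V)$, then $u^{-1}(V)$ is empty or all of $S$.*

Indeed, along a path in $S$ starting in $u^{-1}(V)$, the map $u$ follows a time-dependent vector field tangent to $\partial V$. By uniqueness for ordinary differential equations, it never reaches $\partial V$.

**Lemma 1.** *Let $\Omega\subset\hat M$ be a compact Liouville subdomain with boundary $\Sigma$, and let $E=\hat M\setminus\Omega$. Assume:*

*(a) Over $\bar E$ we have $K=F\gamma$, with $F\in C^\infty(S\times\bar E)$ and $\gamma\in\Omega^1(S)$, and $d(F(\cdot,p)\gamma)\le0$ for every $p\in E$.*

*(b) Along $\Sigma$, each $J_z$ is of contact type, and $F(z,\cdot)$ agrees to first order with $f(z)r_\Sigma$ for some $f\in C^\infty(S)$.*

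*(c) For each boundary brane $L$, the form $\theta|L\cap\bar E$ has a primitive $h$ vanishing near $\Sigma$.*

*Let $u$ be a solution whose output lies in $\operatorname{int}\Omega$. Suppose each input either lies in $\operatorname{int}\Omega$, or lies in $E$ and has nonnegative action for these primitives. Then $u(S)\subset\Omega$. In particular, no input lies in $E$.*

*Proof.* On $U=u^{-1}(E)$ consider the one-form $\lambda=u^*\theta-F(z,u(z))\gamma$. The usual energy identity and (a) give
$$d\lambda=\tfrac12|Du|^2\,\mathrm{vol}-d(F(\cdot,p)\gamma)\big|_{p=u(z)}\ \ge\ \tfrac12|Du|^2\,\mathrm{vol}.\tag{2}$$

For small $\epsilon>0$, choose a cut-off function on $\hat M$ that is $0$ near $\Omega$ and $1$ outside $\Omega\cup\{r_\Sigma<1+\epsilon\}$. In between, it should be a function of $r_\Sigma$ with derivative in $[0,2/\epsilon]$. Let $\chi$ be its pullback by $u$. The support of $d\chi$ lies in a compact set $S_0\subset S$ independent of $\epsilon$.

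Apply Stokes' theorem to $\chi\lambda$. By (c), for small $\epsilon$ its restriction to $\partial S$ is $d(h\circ u)$, where $h$ is extended by zero over $\Omega$. The form $\chi\lambda$ and the function $h\circ u$ vanish far out on every end that converges into $\operatorname{int}\Omega$. At an input $x\subset E$, the end contributes $\int(x^*\theta-G_t\,dt)$, and the two adjacent arcs contribute $h(x(0))-h'(x(1))$. Hence
$$\int_S\chi\,d\lambda+\int_Sd\chi\wedge\lambda=-\sum_{\text{inputs }x\subset E}\mathcal A(x)\ \le\ 0.\tag{3}$$

To estimate the second integral, take a unit vector $v\in T_zS$ with $u(z)$ near $\Sigma$, and put $\xi=Du(v)$. Then $du(v)=\xi+X_K(v)$ and $du(jv)=J_z\xi+X_K(jv)$. So
$$\big(d(r_\Sigma\circ u)\wedge\lambda\big)(v,jv)=Q(v,u(z),\xi)$$
for a smooth function $Q$ determined by the Floer datum. At points $p\in\Sigma$, condition (b) gives $dr_\Sigma(X_K)=0$ and $\theta(X_K)=K$. Therefore
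$$Q(v,p,\xi)=dr_\Sigma(\xi)\,\theta(J\xi)-dr_\Sigma(J\xi)\,\theta(\xi)=\kappa\,dr_\Sigma(\xi)^2+\kappa^{-1}\theta(\xi)^2\ \ge\ 0.$$
Since $Du$ is bounded on $S_0$, it follows that $Q\ge-C_0\epsilon$ on the support of $d\chi$, with $C_0$ independent of $\epsilon$. Thus
$$\int_S d\chi\wedge\lambda\ \ge\ -2C_0\cdot\operatorname{area}\{z\in S_0: 1<r_\Sigma(u(z))<1+\epsilon\}.$$
These sets decrease to the empty set as $\epsilon\to0$, so their areas tend to zero.

Now (2), (3) and Fatou's lemma show that $Du=0$ on $U$. The output lies in $\operatorname{int}\Omega$, so $U\ne S$. By (T), $U$ is empty. ∎

## 3. Floer theory and the projection

### The standard facts

Call a Floer datum *admissible* if, on some region $\{r\ge r_0\}$,
$$\theta\circ J=dr,\qquad K=r\gamma+\beta,\qquad \gamma,\beta\in\Omega^1(S),\quad d\gamma\le0.$$
Subtracting $\beta$ does not change the equation. So Lemma 1, with $\Omega=\{r\le r_0\}$ and $h=0$, confines all solutions to a fixed compact set. Exactness bounds their energy and excludes bubbling. The theory of [Se, §§8–12] therefore applies, with its gradings and signs. We use the following parts of it.

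**(F1)** Counting strips defines $CF(L,L';G)$ and $HF(L,L';G)$. A regular admissible datum on a fixed disc defines a map on Floer cohomology. These maps are compatible with gluing. They depend only on the data at the ends, because the admissible $K$ form a convex set and the admissible $J$ a connected one.

The cases $d=1,2,0$ give continuation maps towards larger slopes, products, and classes $e_G\in HF^0(L,L;G)$. By gluing, continuation maps preserve the classes $e_G$, and multiplication by $e_G$ on either side is a continuation map. So the groups
$$HW(L,L')=\varinjlim_G HF(L,L';G)$$
form a category, whose identities are the images of the $e_G$. Any sequence with slopes tending to infinity computes the limit. Write $\mathrm{can}:HF\to HW$ for the canonical maps.

**(F2)** Suppose Floer data are chosen over the moduli spaces of discs and are *consistent*, meaning that near the boundary they are obtained by gluing. If the solution spaces of expected dimension at most one are regular, then counting rigid solutions gives operations $\mu^d$ satisfying the $A_\infty$-relations.

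**(F3)** Floer strips are regular after a generic perturbation of $J_t$ in any open set containing the chords [FHS, Oh]. For the other domains, the cokernel of the linearized operator at $u$ is spanned by either of the following [Se, (8f), (9k)]:

- variations of $J$ supported near one interior point $(z,u(z))$ at which $Du\ne0$;
- variations of $K$ supported near any interior point $(z,u(z))$. On a strip or an end, multiples of $dt$ suffice.

This holds because, by unique continuation, a nonzero element of the cokernel cannot vanish on an open set.

### Adapted data

Now let the branes satisfy $(\ast)$, and use those primitives in (1). Call a Hamiltonian $G$ *adapted* if:

- $G_t-w'r_Y$ vanishes to infinite order along $Y$, for some constant $w'>0$;
- no chord lies in $Y$;
- all chords outside $M^{in}$ have nonnegative action.

Its flow preserves $Y$, so every chord is *inner* or *outer*. The restriction $G|M^{in}$ extends by $w'r_Y$ to a Hamiltonian $G^{in}$ on $\hat M^{in}$. Let
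$$\pi:CF(L,L';G)\longrightarrow CF(L^{in},L'^{\,in};G^{in})$$
be the linear map that keeps the inner chords and kills the outer ones.

Call an admissible Floer datum *adapted* if its Hamiltonians are adapted and it satisfies (a) and (b) for $\Omega=M^{in}$, with agreement to infinite order in (b). Its restriction to $M^{in}$ extends to an admissible datum on $\hat M^{in}$: extend $K$ by $r_Yf\gamma$, and extend $J$ in any admissible way.

**Corollary 2.** *If an adapted datum, or a family of them, is regular, then so is its restriction. The operations $\Phi$ and $\Phi^{in}$ that count their rigid solutions satisfy*
$$\pi\circ\Phi=\Phi^{in}\circ\pi^{\otimes d}.$$
*In particular, $\pi$ is a chain map when $J_t$ is of contact type along $Y$.*

*Proof.* By Lemma 1 in $\hat M$, every solution with inner output lies in $M^{in}$ and has only inner inputs. By Lemma 1 in $\hat M^{in}$, every solution of the restricted problem lies in $M^{in}$. So the two sides count the same maps. These maps have the same linearized operators and brane data in both problems, hence the same signs. ∎

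We will perturb data only in the open set $V=\{r<r_0\}\setminus Y$. For an adapted datum, (T) gives the following alternative.

**(T′)** *Either $Du\neq0$ at some interior point of $u^{-1}(V)$, or $Du\equiv0$ and $u(S)\subset V$.*

**Lemma 3.** *If $G^+<G^-$ are adapted, then $\pi$ commutes on cohomology with the continuation map from $G^+$ to $G^-$. If $G>0$ is adapted for $(L,L)$, then $\pi(e_G)=e_{G^{in}}$.*

*Proof.* On the strip take
$$K=\big(\rho(s)G^-_t+(1-\rho(s))G^+_t\big)\,dt,$$
with $\rho$ nonincreasing from $1$ to $0$, and take $J$ of contact type along $Y$. For $e_G$, use the same formula on the output end with $G^-=G$ and $G^+=0$, and extend $K$ by zero. These data are adapted.

They stay adapted under variations of $J$ in $V$, and under small variations of the coefficient of $dt$ with compact support in $\{\rho'<0\}\times V$. By (T′) and (F3), such variations achieve regularity. Now apply Corollary 2. ∎

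### The transfer map

Viterbo's transfer map $v:HW(L,L')\to HW(L^{in},L'^{\,in})$ is defined by the identity
$$v\circ\mathrm{can}=\mathrm{can}\circ\pi\quad\text{on }HF(L,L';G),\tag{4}$$
for a sequence of step-shaped Hamiltonians $G$ with slopes tending to infinity [Vi, Ri]. Near $Y$ these equal $w'r_Y$ minus a positive constant, and their outer chords have positive action. Adding that constant makes them adapted.

The version sketched in [AS, §1] first shrinks $M^{in}$ by the Liouville flow, and it has the same form. Undoing the shrinking on all of $\hat M$ gives an adapted Hamiltonian for branes whose outer parts have been pushed outwards along $Z$. This isotopy is generated by the primitives $h$, so by $(\ast)$ it extends to a Hamiltonian isotopy compactly supported in $\hat M\setminus M^{in}$. The usual change of variables absorbs the isotopy into $G$, preserving the Floer complex, the actions and the data on $M^{in}$.

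We will prove that our functor satisfies (4) for *every* adapted $G$. It therefore induces the transfer map in either description.

## 4. A directed category and its quotient

For part 1 of the Theorem, take $Y=\emptyset$ in this section and ignore every condition on outer chords or on $M^{out}$.

### Hamiltonians

Fix a positive function $H$ on $\hat M$ that equals $r$ on $\{r\ge1\}$. Require also that $H-r_Y$ vanish to infinite order along $Y$, and that
$$H-ZH>0\quad\text{on }\operatorname{int}M^{out}.\tag{5}$$
This is the class of functions used in [AS, §4.2].

Such functions exist. On a collar in $M^{out}$ of each of $\Sigma=Y,\partial M$, put $H=r_\Sigma\, g(r_\Sigma)$. Here $g-1$ is flat at $1$, $g'<0$ elsewhere, and $g(x)=1/x$ near the other end of the collar. Then $H-ZH=-r_\Sigma^2g'$. Put $H=1$ on the rest of $M^{out}$, and extend positively over $M^{in}$.

List the collection $\mathbf L$ as $L_1,L_2,\dots$, so that each member occurs infinitely often. Collections are indexed sets: "$L_a=L_b$" means that they are the same member, and $\mathbf L^{in}$ is indexed by $\mathbf L$.

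**Lemma 4.** *There are times $t_1<t_2<\cdots\to\infty$ and a smooth family of functions $H_\tau\ge H/2$, $\tau\in\mathbb R$, equal to $H$ near $Y\cup\{r\ge1\}$, with the following properties. For $a<b$, consider the chords from $L_a$ to $L_b$ of*
$$G_{ab,t}=(t_b-t_a)\,H_{(1-t)t_a+tt_b}.$$

*(i) They are nondegenerate and lie in $\operatorname{int}M\setminus Y$.*

*(ii) For $a<b<b'$, a chord of $G_{ab}$ and a chord of $G_{ab'}$ never have the same starting point.*

*(iii) The outer chords have positive action. Hence $G_{ab}$ is adapted.*

*Proof.* Parametrize the chords of $G_{ab}$ by $\tau\in[t_a,t_b]$, so that they are trajectories of $H_\tau$. Set $t_1=0$ and $H_\tau=H$ for $\tau\le0$. At step $b$ we choose $t_b$ and then add to $H$ a perturbation with compact support in $(t_{b-1},t_b)\times(\operatorname{int}M\setminus Y)$.

*Choice of $t_b$.* For the moment let $H_\tau=H$ for $\tau\ge t_{b-1}$. Along $Y\cup\partial M$ we have $H=1$ and $dH\ne0$. So $Y\cup\partial M$ has a collar $N\subset M^{out}$, bounded by level sets of $H$, on which the earlier perturbations and the primitives on $L_1,\dots,L_b$ all vanish. The flow of $H_\tau$ preserves $N$.

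By (1) and (5), chords in $N\setminus(Y\cup\partial M)$ have positive action. On $M^{out}\setminus N$ we have $H-ZH\ge\delta>0$. Chords there have action at least $\delta(t_b-t_{b-1})-C_0$, with $C_0$ independent of $t_b$ and of $a<b$.

Choose $t_b>t_{b-1}+1$ so that this bound is positive, and so that no $t_b-t_a$ is the length of a Reeb chord from $L_a$ to $L_b$ in $Y$ or $\partial M$. This is possible because these lengths form a null set by Sard's theorem. Indeed, take a chart with contact form $dy-p\,dq$ in which the target Legendrian is $\{y=p=0\}$. Each length is then a critical value of $(x,t)\mapsto t-y(\phi^t_{\rm Reeb}(x))$, with $x$ in the source Legendrian.

Now all the new chords lie in $\operatorname{int}M\setminus Y$ and satisfy (iii). By compactness, both properties persist under small perturbations.

*The perturbation.* Let $\phi^\tau$ be the flow of $H_\tau$, and put $\Lambda_a=(\phi^{t_a})^{-1}(L_a)$. Chords of $G_{ab}$ correspond to points of $\Lambda_a\cap\Lambda_b$. Nondegeneracy means transversality, and (ii) means that there are no triple intersections.

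A perturbation at step $b$ leaves $\Lambda_1,\dots,\Lambda_{b-1}$ unchanged. It can move $\Lambda_b$ by any small Hamiltonian isotopy compactly supported in $\operatorname{int}M\setminus Y$. A generic such isotopy makes $\Lambda_b$ transverse to the earlier $\Lambda_a$, and disjoint from their finitely many pairwise intersection points. ∎

### Polygons

Let $a_0<\dots<a_d$ with $d\ge2$, and let $S$ be a disc with boundary labels $L_{a_0},\dots,L_{a_d}$. Choose a function $\ell:S\to\mathbb R$ that equals $t_{a_k}$ on the $k$-th boundary component and is an affine function of $t$ far out on each end. Put
$$K=H_\ell\,d\ell.$$
On the ends this is $G_{ab,t}\,dt$ for the appropriate $a<b$. For each $p$, the form $H_\ell(p)\,d\ell$ is pulled back from $\mathbb R$, hence closed.

Choose $J$ with $\theta\circ J=dr$ on $\{r\ge2\}$ and $\theta\circ J=dr_Y$ along $Y$. Then $(K,J)$ is adapted, with $r_0=2$. For $d=1$, use $K=G_{ab,t}\,dt$ and a family $J_t$ subject to the same constraints.

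**Lemma 5.** *Such data can be chosen consistent and regular for all increasing tuples.*

*Proof.* The case $d=1$ is covered by (F3). Fix consistent strip-like ends and argue by induction on $d$.

The allowed functions $\ell$ form a convex set. The constraints on $J$ fix it on the span of $Z$ and the Reeb field and leave it free on the contact hyperplanes, so the allowed $J$ form a contractible set. Both classes are preserved by gluing. Hence the data prescribed near the boundary of each moduli space of discs extend over its interior.

No solution has $Du\equiv0$. Such a solution would be constant on the boundary component labelled $a_0$. Its output and first input would then start at the same point, contrary to Lemma 4(ii). By (T′) and (F3), variations of $J$ in $V$ therefore span every cokernel.

A given tuple has finitely many solution spaces. Treat those of expected dimension at most one in increasing order of dimension. Solutions close to broken ones are regular by induction and gluing, so the non-regular solutions form a compact set. Finitely many compactly supported variations of $J$, together with Sard's theorem, then give regularity. Compact support preserves consistency. ∎

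Define an $A_\infty$-category $\mathcal O$ with objects $1,2,\dots$ by
$$\mathcal O(a,b)=\begin{cases}CF(L_a,L_b;G_{ab})&a<b,\\ \mathbb K\cdot1_a&a=b,\\ 0&a>b.\end{cases}$$
The $1_a$ are strict units, and the remaining operations are given by (F2). When $a<b$ and $L_a=L_b$, write $e_{ab}=e_{G_{ab}}$. Put $e_{aa}=1_a$.

Restrict all the data to $M^{in}$, extending $J$ consistently to $\hat M^{in}$ by the same induction. The result is an instance of the same construction for $(M^{in},\mathbf L^{in})$. Call its category $\mathcal O^{in}$. Corollary 2 and Lemma 3 give:

**Proposition 6.** *The projection $\pi:\mathcal O\to\mathcal O^{in}$ is a strict $A_\infty$-functor, and $\pi(e_{ab})=e^{in}_{ab}$.*

## 5. Localization and the proof of parts 1 and 2

We recall the quotient construction of [Dr, LO]; see also [GPS1, §3.1]. Let $\mathcal B$ be a strictly unital $A_\infty$-category, and let $C$ be a set of degree zero cocycles. There is a strictly unital $A_\infty$-category $\mathcal B[C^{-1}]$ with the same objects and with morphism complexes
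$$\mathcal B(a,b)\ \oplus\bigoplus_{p\ge1}\ \bigoplus_{T_1,\dots,T_p}\mathcal B(T_p,b)\otimes\mathcal B(T_{p-1},T_p)[1]\otimes\dots\otimes\mathcal B(a,T_1)[1].\tag{6}$$
The $T_i$ range over the cones of elements of $C$, formed as twisted complexes. The operation $\mu^d$ concatenates $d$ words and sums over the ways of applying an operation to a consecutive block that meets all $d$ of them.

The inclusion $\mathcal B\to\mathcal B[C^{-1}]$ makes the elements of $C$ invertible in cohomology. A strictly unital functor carrying $C$ into $C'$ induces a functor between the localizations. If the original functor is strict, so is the induced one, and it acts letter by letter.

Take $\mathcal B=\mathcal O$, and let $C$ consist of all cocycles representing the classes $e_{ab}$. By (F1), the maps $\mathrm{can}$ form a functor $H^*\mathcal O\to HW$ sending every $e_{ab}$ to an identity.

**Lemma 7.** *Every class in $H^*\mathcal O[C^{-1}](a,b)$ has the form $e_{bb'}^{-1}x$ with $x\in H^*\mathcal O(a,b')$. The rule $e_{bb'}^{-1}x\mapsto\mathrm{can}(x)$ defines isomorphisms*
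$$H^*\mathcal O[C^{-1}](a,b)\cong HW(L_a,L_b)$$
*that are compatible with products.*

*Proof.* Let $b=b_0<b_1<\cdots$ be the indices from $b$ onwards that carry the brane $L_b$. Choose $c_k\in C$ from $b_k$ to $b_{k+1}$. For a twisted complex $T$, let
$$P(T)=\varinjlim_k\mathcal O(T,b_k)$$
be the direct limit of complexes along composition with the $c_k$.

By (F1), $H^*P(a)=HW(L_a,L_b)$, and precomposition with any element of $C$ becomes the identity on these groups. So $P(T)$ is acyclic whenever $T$ is the cone of an element of $C$.

Filter $\varinjlim_k\mathcal O[C^{-1}](a,b_k)$ by the number $p$ in (6). Composition with $c_k$ does not increase $p$, and on the associated graded it acts only on the leftmost factor. So the graded piece for $p=0$ is $P(a)$. Each other graded piece is a sum of tensor products with an acyclic factor $P(T_p)$. The filtration is exhaustive and bounded below, so the first of the maps
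$$H^*P(a)\longrightarrow\varinjlim_kH^*\mathcal O[C^{-1}](a,b_k)\longleftarrow H^*\mathcal O[C^{-1}](a,b)$$
is an isomorphism. The second is an isomorphism because the $c_k$ have become invertible.

It remains to check products. Take a class $e_{bb'}^{-1}x$ from $a$ to $b$ and a class $y$ from $b$ to $m$. Write $y\,e_{bb'}^{-1}=e_{mm'}^{-1}y'$ with $y'\in H^*\mathcal O(b',m')$. Then $y$ maps to $\mathrm{can}(y'e_{bb'})=\mathrm{can}(y')$. The product equals $e_{mm'}^{-1}y'x$, which maps to $\mathrm{can}(y')\,\mathrm{can}(x)$. ∎

*Proof of parts 1 and 2.* Let $\mathcal W(\mathbf L)$ be the full subcategory of $\mathcal O[C^{-1}]$ on one index for each brane. Lemma 7 proves part 1.

Define $\mathcal W(\mathbf L^{in})$ from $\mathcal O^{in}$, using the same indices. By Proposition 6, $\pi$ induces a strict functor $\Pi:\mathcal W(\mathbf L)\to\mathcal W(\mathbf L^{in})$. On cohomology it sends $e^{-1}x$ to $(e^{in})^{-1}\pi(x)$.

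Let $a$ be the chosen index of $L$. By Lemma 7, the map induced by $\Pi$ on $HW(L,L')$ satisfies (4) for $G=G_{ab}$, for all large $b$ with $L_b=L'$.

Now let $G$ be any adapted Hamiltonian for $(L,L')$. The ratio $G/H$ is bounded, and $G_{ab}\ge(t_b-t_a)H/2$. So $G<G_{ab}$ for large $b$, and Lemma 3 gives (4) for $G$. Thus $\Pi$ induces the transfer map. ∎

Over a field, homological perturbation [Se, (1i)] transports these categories and this functor to any complexes with cohomology $HW$, in particular to telescopes. The next section shows that the result is quasi-isomorphic to the particular structure of [AS].

## 6. Comparison with the telescope model

### The definition in [AS]

The function $H$ in [AS] is assumed generic in the following sense. Its chords of positive integer length avoid $Y\cup\partial M$ and are nondegenerate, and no endpoint of such a chord is a starting point of one.

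For such $H$, Lemma 4 holds with $H_\tau=H$ and rapidly increasing integers $t_a$. Property (i) is assumed, and (iii) is proved as before. If (ii) failed, the longer chord would split into two consecutive integer chords, which is excluded. We construct $\mathcal O$ with these choices and with the strip-like ends of [AS].

We need two features of the definition of $\mathcal W^{AS}$ [AS, §§3.7–3.8, 5.1].

- The morphism complex is the telescope $\bigoplus_{w\ge1}CF(L,L';wH)[q]$ of the continuation maps. So its cohomology is $HW(L,L')$, and every class is represented in a single summand without $q$.
- On inputs without $q$, the operations have output without $q$. They count ordinary polygons with $K=H\gamma$, where $\gamma$ is closed.

Since $\gamma=d\ell$, these polygon data are of the kind used in §4, with no condition on $J$ along $Y$. The almost complex structures in [AS] are consistent, and translation-invariant on the ends, up to superexponentially decaying terms. In this section we allow such terms, as they do.

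The two features show that the cohomology category of $\mathcal W^{AS}$ is $HW$. In particular, $\mathcal W^{AS}$ is cohomologically unital.

### Models

We use two algebraic facts, valid over a field. Quasi-isomorphisms of $A_\infty$-categories are invertible up to homotopy [Se, Corollary 1.14]. Every cohomologically unital $A_\infty$-category has a quasi-isomorphism to a strictly unital one [Se, Corollary 2.14].

A *model* is an $A_\infty$-category whose objects are labelled by $\mathbf L$, with every label occurring, together with a multiplicative identification of its cohomology with $HW$. A *map of models* is a label-preserving functor inducing the identity on $HW$. A *skeleton* is a full subcategory with one object for each label.

**Lemma 8.** *If two models are joined by a zigzag of maps, then there is a map of models from any skeleton of one to any skeleton of the other.*

*Proof.* A map of models carries a skeleton quasi-isomorphically to a skeleton, and quasi-isomorphisms can be inverted. So it suffices to compare two skeleta $(X_L)$ and $(X'_L)$ of a single model.

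Choose cocycles $g_L:X_L\to X'_L$ representing the identities of $HW$. Consider the category with objects $\operatorname{Cone}(g_L)$ and with those morphisms that have no component from an $X'$ to an $X$. Taking diagonal entries gives a strict functor onto each skeleton.

The kernel of each functor is the cone of composition with some $g_L$, hence acyclic. So both are quasi-isomorphisms. The two diagonal entries of a cocycle are intertwined in cohomology by the $g_L$, so they define the same class in $HW$. ∎

*Proof of part 3.* Split the indices into two sets $A$ and $B$, each carrying every brane infinitely often. Define a second directed category $\mathcal O'$ with the same Hamiltonians, using the following data.

- For tuples in $B$, use the data of $\mathcal O$.
- For tuples in $A$, use the data of [AS] with weights $t_{a_k}-t_{a_{k-1}}$.
- For mixed tuples, extend by the induction of Lemma 5, with no condition along $Y$.

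These prescriptions do not conflict, since every subtuple of an unmixed tuple is unmixed. Lemma 7 applies to $\mathcal O'$ and to its full subcategories $\mathcal O'_A$ and $\mathcal O'_B=\mathcal O_B$.

The inclusions of the summands $CF(L_a,L_b;(t_b-t_a)H)$ into the telescopes form a strict functor from the non-unital part of $\mathcal O'_A$ to $\mathcal W^{AS}$. It induces $\mathrm{can}$ on cohomology. Compose it with a quasi-isomorphism $\mathcal W^{AS}\to\mathcal D$, where $\mathcal D$ is strictly unital, and send each $1_a$ to the unit.

We obtain a strictly unital functor $\mathcal O'_A\to\mathcal D$. It carries $C$ into the set $C_{\mathcal D}$ of cocycles representing identities. The cones of these are zero objects, so by (6) the inclusion $\mathcal D\to\mathcal D[C_{\mathcal D}^{-1}]$ is a quasi-isomorphism. This gives a zigzag
$$\mathcal O[C^{-1}]\leftarrow\mathcal O_B[C^{-1}]\to\mathcal O'[C^{-1}]\leftarrow\mathcal O'_A[C^{-1}]\to\mathcal D[C_{\mathcal D}^{-1}]\leftarrow\mathcal W^{AS}(\mathbf L).$$

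Each arrow is a map of models. For the first four this follows from Lemma 7, since every class has the form $e^{-1}x$ and the arrows respect $\mathrm{can}$. The last arrow defines the identification of its target with $HW$.

Lemma 8 now gives a quasi-isomorphism between $\mathcal W(\mathbf L)$ and $\mathcal W^{AS}(\mathbf L)$ inducing the identity on $HW$. The same argument applies in $M^{in}$, with independently chosen almost complex structures. The required functor is the composite
$$\mathcal W^{AS}(\mathbf L)\xrightarrow{\ \simeq\ }\mathcal W(\mathbf L)\xrightarrow{\ \Pi\ }\mathcal W(\mathbf L^{in})\xrightarrow{\ \simeq\ }\mathcal W^{AS}(\mathbf L^{in}).\qquad∎$$

**Remark 1.** In [AS] the functor is first defined on the subcategory of large weights and then extended, uniquely up to homotopy. Ours is defined on the whole category. It is likewise determined up to homotopy by its restriction to that subcategory, because the inclusion is a quasi-isomorphism.

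**Remark 2.** Corollary 2 also applies directly to popsicles, for which $K=H\gamma$ with $d\gamma\le0$. Suppose the almost complex structures of [AS] on $M$ restrict to those on $M^{in}$. Then, on weights large enough that $wH$ is adapted, the projection of telescopes is already a strict $A_\infty$-homomorphism. Our construction replaces the cascade count; we neither use nor claim a chain-level comparison with that count for arbitrary cascade data.
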